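# A short proof that dihedral limit roots are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohlweg, Labbé and Ripoll proved that the limit roots coming from dihedral reflection subgroups are dense in the set of all limit roots of an infinite Coxeter group. We deduce the strongest form of their theorem from one observation: every root lies within bounded distance of an isotropic vector in the span of a simple root and another root. The proof does not use the Brink–Howlett finiteness theorem, the Perron–Frobenius theorem, a reduction to irreducible systems, or a separate treatment of affine systems. Its only cited input is the basic positivity property of roots. It also gives a sharp rate of convergence.

## 1. Introduction

### Setting

Let $V$ be a real vector space with a symmetric bilinear form $B$, and put $q(v)=B(v,v)$. A vector $v$ is *isotropic* if $q(v)=0$. Let $\Delta\subset V$ be a finite *simple system* in the sense of [HLR, Definition 1.2]:

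- $0$ is not in the convex hull of $\Delta$;
- $q(\alpha)=1$ for all $\alpha\in\Delta$;
- $B(\alpha,\beta)\in(-\infty,-1]\cup\{-\cos(\pi/k):k=2,3,\dots\}$ for distinct $\alpha,\beta\in\Delta$.

Everything takes place in the span of $\Delta$, so we assume that $\Delta$ spans $V$. We fix a norm $\|\cdot\|$ on $V$.

For $q(\rho)=1$, write $s_\rho v=v-2B(\rho,v)\rho$. The Coxeter group $W$ is generated by the $s_\alpha$ with $\alpha\in\Delta$. The set of *roots* is $\Phi=W\Delta$. The set $\Phi^+$ of *positive* roots consists of those that are nonnegative combinations of $\Delta$. The only result we use without proof is the following textbook fact. See [Hu, §§5.4, 5.6], and [BD, §3] or [Dy, §§1.3–1.5] for the present generality.

> **(P)** We have $\Phi=\Phi^+\sqcup(-\Phi^+)$. For each $\alpha\in\Delta$, the reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$.

In particular, a product of $k$ simple reflections makes at most $k$ positive roots negative.

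Fix a linear form $h$, the *height*, that is positive on $\Delta$. After rescaling we may assume that $h\ge1$ on $\Delta$. When $\Delta$ is a basis, the usual choice is the sum of the coordinates. Put $\widehat v=v/h(v)$ whenever $h(v)\neq0$.

The *normalized roots* $\widehat\rho$, for $\rho\in\Phi^+$, lie in the polytope $\operatorname{conv}\widehat\Delta$. Their accumulation points are the *limit roots*, and they form a compact set $E$. Define

$$
\begin{aligned}
E_2&=\{x: h(x)=1,\ q(x)=0,\ x\in\operatorname{span}(\beta,\gamma)\text{ for some }\beta,\gamma\in\Phi\},\\
E_2^\circ&=\{x: h(x)=1,\ q(x)=0,\ x\in\operatorname{span}(\alpha,\gamma)\text{ for some }\alpha\in\Delta,\ \gamma\in\Phi\}.
\end{aligned}
$$

Thus $E_2$ consists of the isotropic points on lines through two normalized roots. Equivalently, it is the set of limit roots of dihedral reflection subgroups (Remark 1). For $E_2^\circ$, one of the two roots must be simple.

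**Theorem.** *Suppose that $\Phi$ is infinite.*

**(a)** *We have $E_2^\circ\subseteq E_2\subseteq E$, and $E_2^\circ$ is dense in $E$. In particular, $E_2$ is dense in $E$ and every limit root is isotropic.*

**(b)** *There is a constant $C$ such that*
$$\operatorname{dist}(\widehat\rho,E_2^\circ)\le \frac{C}{h(\rho)}\qquad\text{for all }\rho\in\Phi^+.$$

The system may be reducible, $B$ may be degenerate, and $\Delta$ may be linearly dependent.

### Previous work

Part (a) is due to Hohlweg, Labbé and Ripoll. It comprises their main theorem [HLR, Theorem 4.2], its stronger form [HLR, Theorem 4.5], and the isotropy of limit roots [HLR, Theorem 2.7], which Dyer found independently.

Their proof, the only one I know in full generality, has the following steps.

1. Prove that limit roots are isotropic, and construct an action of $W$ on $E$.
2. Reduce to irreducible systems.
3. For a limit root outside the radical of $B$, choose a line through it and a simple root that meets the isotropic cone twice. Follow the correct intersection point as the line moves.
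4. For a limit root inside the radical, use the Perron–Frobenius theorem, through [Kr, Lemma 6.1.1], to show that the system is affine. Then $E$ is a single point.
5. Show that $E_2^\circ\ne\varnothing$, using Brink and Howlett's theorem [BH] that there are finitely many small roots.

Linearly dependent simple systems are then handled by lifting [HLR, §5].

Dyer [Dy] quotes the density theorem and uses it in his theory of the imaginary cone. Building on that theory, Dyer, Hohlweg and Ripoll proved that for irreducible systems every $W$-orbit in $E$ is dense [DHR, Theorem 3.1]. Higashitani, Mineyama and Nakashima [HMN] proved this independently in signature $(n-1,1)$. Density of orbits gives density of $E_2$ only once $E_2$ is known to be nonempty. It does not apply directly to $E_2^\circ$, whose definition is not $W$-invariant.

### What is new

The new step is Proposition 4. Its proof consists of one quadratic equation and one use of the pigeonhole principle. Together with division by the height, it replaces all five steps above and the lifting. It also gives part (b), which I have not found in the literature.

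The argument rests on three elementary lemmas. All three are known, and [HLR] also needs them as preliminaries to the five steps. They are proved from (P) in Section 3.

Two ideas in Proposition 4 have earlier sources. The use of planes through simple roots comes from [HLR]. Sorting roots by their inner products with simple roots is a step in Brink and Howlett's proof; see [BH] and [BB, §4.7]. We apply this step directly, without depth, dominance or the root poset.

## 2. Proof of the theorem

**Lemma 1.** *For each $M>0$, only finitely many positive roots have height at most $M$.*

**Lemma 2.** *The numbers $B(\beta,\gamma)$, for $\beta,\gamma\in\Phi$, take only finitely many values in $(-1,1)$.*

**Lemma 3.** *We have $E_2\subseteq E$.*

Let $D$ be the set of isotropic vectors, including $0$, that lie in $\operatorname{span}(\alpha,\gamma)$ for some $\alpha\in\Delta$ and $\gamma\in\Phi$. If $v\in D$ and $h(v)\ne0$, then $\widehat v\in E_2^\circ$ by definition.

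**Proposition 4.** *There is a bounded set $U\subset V$ such that $\Phi\subseteq D+U$.*

*Proof.* First let $\rho$ be a root with $|B(\alpha,\rho)|\ge1$ for some $\alpha\in\Delta$. The polynomial
$$q(\rho-t\alpha)=t^2-2B(\alpha,\rho)\,t+1$$
has real zeros whose product is $1$. One of them therefore satisfies $|t|\le1$. For this $t$ we have $\rho-t\alpha\in D$.

On the remaining roots $\rho$, the tuple $(B(\alpha,\rho))_{\alpha\in\Delta}$ takes only finitely many values, by Lemma 2. Let $F$ be a finite set of roots containing one representative for each value. If $\rho$ has the same tuple as $\sigma\in F$, then $\rho-\sigma$ is orthogonal to every simple root. Hence it is isotropic and fixed by $W$. Choose $w\in W$ with $w\sigma\in\Delta$. Then
$$\rho-\sigma=w\rho-w\sigma\in D.$$

So we may take $U=F\cup\{t\alpha:\alpha\in\Delta,\ |t|\le1\}$. ∎

*Proof of the Theorem.* Lemma 3 gives $E_2^\circ\subseteq E_2\subseteq E$.

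Write each positive root as $\rho=v+u$ with $v\in D$ and $u\in U$. Since $h$ is bounded on $U$, Lemma 1 gives $h(v)>0$ for all but finitely many $\rho$. For these $\rho$, the point $x=\widehat v$ lies in $E_2^\circ$, and
$$\widehat\rho-x=\frac{u-h(u)\,x}{h(\rho)}.$$
The numerator is bounded, because $u\in U$ and $x\in E$. This proves (b) for all but finitely many $\rho$. Since $\Phi^+$ is infinite, it also shows that $E_2^\circ\neq\varnothing$. Enlarging $C$ then covers the exceptions.

Now let $\ell\in E$, and write $\ell=\lim\widehat{\rho_n}$ with distinct $\rho_n\in\Phi^+$. Lemma 1 gives $h(\rho_n)\to\infty$. By (b), $\operatorname{dist}(\ell,E_2^\circ)=0$. So $E_2^\circ$ is dense in $E$, and $q(\ell)=0$ by continuity. ∎

## 3. Proofs of the three lemmas

Lemma 1 is [HLR, Corollary 2.11(i)]. We prove it by a standard descent; a similar one appears in [FGL+, §2]. For Lemma 2, see [BH], [Kr] and [BB, Proposition 4.5.5]. Our proof is Tits's argument of moving a fixed point of a finite group into the fundamental chamber. Lemma 3 is the usual computation in rank two.

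### Proof of Lemma 1

Let $\rho=\sum_{\alpha\in\Delta}c_\alpha\alpha$, with all $c_\alpha\ge0$, be a root that is not simple and has $h(\rho)\le M$. Then
$$\sum_\alpha c_\alpha\le M\qquad\text{and}\qquad\sum_\alpha c_\alpha B(\alpha,\rho)=q(\rho)=1.$$
So some $\alpha\in\Delta$ satisfies $B(\alpha,\rho)\ge1/M$. The root $s_\alpha\rho$ is positive by (P), and its height is at most $h(\rho)-2/M$.

Positive roots have positive height, so repeating this step reaches a simple root in at most $M^2/2$ steps. Only finitely many roots can be obtained from $\Delta$ by that many simple reflections. ∎

### Proof of Lemma 2

Let $\beta,\gamma$ be roots with $|B(\beta,\gamma)|<1$. They span a plane $P$ on which $B$ is positive definite, so $V=P\oplus P^\perp$. The roots in $P$ lie on its unit circle, where $h$ is bounded. Hence $\Phi\cap P$ is finite by Lemma 1.

The group $G=\langle s_\beta,s_\gamma\rangle$ permutes $\Phi\cap P$, which spans $P$, and fixes $P^\perp$ pointwise. So $G$ is finite. The linear form $f=\sum_{g\in G}h\circ g$ satisfies

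$$f(\beta)=f(\gamma)=0,\qquad f(\rho)>0\ \text{ for all but finitely many }\rho\in\Phi^+.\tag{$*$}$$

The first property holds because $f\circ s_\beta=f\circ s_\gamma=f$. The second holds because each $g\in G$ makes only finitely many positive roots negative.

If $f(\alpha)<0$ for some $\alpha\in\Delta$, replace $(\beta,\gamma,f)$ by $(s_\alpha\beta,\,s_\alpha\gamma,\,f\circ s_\alpha)$. This does not change $B(\beta,\gamma)$. By (P), it preserves $(*)$ and lowers by one the number of positive roots on which $f$ is negative. After finitely many replacements, we may therefore assume that $f\ge0$ on $\Delta$.

Put $J=\Delta\cap\ker f$. Every root is, up to sign, a nonnegative combination of $\Delta$, so
$$\Phi\cap\ker f=\Phi\cap\operatorname{span}J.$$
By $(*)$, this set is finite and contains $\beta$ and $\gamma$. Thus every value in question is attained in one of those sets $\Phi\cap\operatorname{span}J$, with $J\subseteq\Delta$, that are finite. There are at most $2^{|\Delta|}$ such sets. ∎

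### Proof of Lemma 3

Let $x\in E_2$ be a linear combination of the roots $\beta$ and $\gamma$. Both coefficients are nonzero, because $x$ is nonzero and isotropic. Exchanging $\beta$ with $\gamma$ and changing the sign of $\beta$ if necessary, we may write
$$x=\widehat v,\qquad v=\gamma-t\beta,\qquad 0<t\le1.$$
The equation $q(v)=0$ says that $2B(\beta,\gamma)=t+t^{-1}$.

Define roots by $\rho_0=\beta$, $\rho_1=\gamma$ and $\rho_{n+1}=-s_{\rho_n}\rho_{n-1}$. Then $B(\rho_n,\rho_{n+1})=B(\rho_{n-1},\rho_n)$ for all $n\ge1$, so
$$\rho_{n+1}=(t+t^{-1})\rho_n-\rho_{n-1}.$$
It follows that
$$\rho_n=t^n\beta+a_nv,\qquad\text{where } a_0=0 \text{ and } a_n=t^{n-1}+t^{n-3}+\dots+t^{1-n}\ge n.$$
Indeed, both sides satisfy the recurrence, and they agree for $n=0,1$.

Hence $\rho_n/a_n\to v$, and so $\widehat{\rho_n}\to x$. No $\widehat{\rho_n}$ equals $x$, because $x$ is isotropic. Therefore $x\in E$. ∎

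## 4. Remarks

**1. Dihedral subgroups.** The roots of $\langle s_\beta,s_\gamma\rangle$ lie in $\operatorname{span}(\beta,\gamma)$. Its limit roots are isotropic by the Theorem, so they lie in $E_2$. Conversely, the proof of Lemma 3 uses only roots of this subgroup. Thus the two descriptions of $E_2$ in [HLR, Definition 4.1] agree.

Since $E_2\ne\varnothing$, the group $W$ has an infinite dihedral reflection subgroup whenever $\Phi$ is infinite. This is the statement for which [HLR, Lemma 4.9] invokes the Brink–Howlett theorem. Here it is a consequence of the proof.

**2. Both cases of Proposition 4 are needed.** In type $\widetilde A_3$, let $\delta$ be the sum of the simple roots, and let $\alpha_1,\alpha_2$ be adjacent simple roots. The infinitely many roots $\alpha_1+\alpha_2+n\delta$ have inner product $\pm\frac12$ with every simple root, so they fall under the second case. The roots $\alpha_1+n\delta$ fall under the first.

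**3. The rate in (b) cannot be improved in general.** Take $\Delta=\{\alpha,\beta\}$ with $B(\alpha,\beta)=-1$ and $h(\alpha)=h(\beta)=1$. Then $E=E_2^\circ=\{(\alpha+\beta)/2\}$, and the roots $\rho=(n+1)\alpha+n\beta$ satisfy
$$\widehat\rho-\frac{\alpha+\beta}{2}=\frac{\alpha-\beta}{2h(\rho)}.$$
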